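# Tensor products of compact operators and smooth Gaussian vectors in arbitrary norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karol' and Nazarov found the spectral asymptotics of a tensor product of Hilbert-space operators with slowly varying counting functions, and deduced $L_2$ small ball asymptotics. We extend both results, with exact constants, to Banach spaces. We show that the small ball asymptotics of a Gaussian tensor product is determined by those of its factors. This holds for Hilbert norms under slow variation alone, for $L_p$ and supremum norms under a slightly stronger condition, and for all cross norms under a third condition. The last two statements fail at the endpoints of their growth ranges. As an application we find the supremum-norm constant left undetermined by Aurzada, Gao, Kühn, Li and Shao.

## 1. Introduction

### Notation

All spaces are real, and asymptotic relations refer to $x\to+\infty$. We write $f\lesssim g$ for $\limsup f/g\le1$. For an operator $S$, let $a_n(S)=\inf\{\|S-R\|:\operatorname{rank}R<n\}$. In Hilbert spaces these are the singular values. For a centred Gaussian vector $X$ and an operator $S$, put
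$$\psi_X(x)=-\ln \mathbf P(\|X\|\le e^{-x}),\qquad U_S(x)=\#\{n:a_n(S)\ge e^{-x}\}.$$

For a nondecreasing unbounded function $f\ge0$ we consider three conditions:
$$\text{(S) } f(x+1)\sim f(x),\qquad \text{(L) } f(x+\ln x)\sim f(x),\qquad \text{(B) } f(x+\ln f(x))\sim f(x).$$
The corresponding shift, $1$, $\ln x$ or $\ln f(x)$, is denoted by $h_f(x)$.

Condition (S) says that $f(\ln\tau)$ is slowly varying, and it follows from either of the others. Condition (L) holds for $\exp(x/\ln^\gamma x)$ with $\gamma>1$. Condition (B) holds for regularly varying $f$, and for $\exp(x^\gamma)$ with $0<\gamma<1/2$.

For $r\in\{0,1\}$, let $\mathcal F_r$ be the class of functions
$$f(x)=\int (x-y)_+^r\,dm(y),\qquad s_+^0:=\mathbf 1_{s\ge0},$$
where $m$ is an infinite, locally finite measure with support bounded below. Convolution of the measures defines a product, written $*$ on $\mathcal F_0$ and $\circledast$ on $\mathcal F_1$:
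$$(V_1*V_2)(x)=\int V_1(x-z)\,dV_2(z),\qquad (G_1\circledast G_2)(x)=\int G_1'(x-z)G_2'(z)\,dz .$$

### Previous results

In this notation, the main theorem of Karol' and Nazarov [5, Theorem 3.2] reads as follows. *For operators in Hilbert spaces, if $U_{S_j}\sim V_j$ and the $V_j$ satisfy (S), then $U_{S_1\otimes S_2}\sim V_1*V_2$.*

Regularly varying eigenvalues were treated in [6], and periodically modulated ones by Rastegaev [16]. Rozovsky [17] found exact asymptotics for particular fields with power-like eigenvalues. See [15] for a survey. All these results concern Hilbert norms and assume asymptotics for the marginal eigenvalues.

For Banach spaces there are order estimates for tensor products of operators [8]. There is also the link between small balls and metric entropy [9, 2], and Mourtada's characterization of small ball probabilities up to universal constants [14]. In the supremum norm, the order of $\psi_X$ was found for smooth stationary processes in [2] and for the squared exponential field in [10].

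For the process $X_\vartheta$ on $[0,1]$ with covariance
$$(st)^{\alpha+\vartheta}(s+t)^{-2\alpha},\qquad \alpha,\vartheta>0, \tag{1}$$
the entropy bounds of [1, Theorem 4] give, in the supremum norm,
$$\frac{x^3}{3\pi^2\vartheta}\lesssim\psi_{X_\vartheta}(x)\lesssim\Big(1+\frac1{2\min(\vartheta,1)}\Big)^3\frac{x^3}{3\pi^2(\vartheta+1/2)}. \tag{2}$$
I know of no earlier general tensorization theorem with exact constants outside Hilbert space.

### New results

A *cross norm* on $E_1\otimes\dots\otimes E_d$ is a norm which is multiplicative on elementary tensors and whose dual norm is multiplicative on products of functionals. Examples are the injective, projective, Schatten and mixed $L_p$ norms. Tensor products are always completed.

**Theorem 1.** Let $S_j:E_j\to F_j$ have infinite rank, with $a_n(S_j)\to0$ and $U_{S_j}\sim V_j\in\mathcal F_0$.

(a) For Hilbert spaces and Hilbert tensor products, $U_{S_1\otimes S_2}\sim V_1*V_2$ provided that
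$$V_j(x+b)=o\big((V_1*V_2)(x)\big)\quad\text{for all } b\in\mathbb R,\ j=1,2. \tag{3}$$
Condition (3) follows from (S). It is necessary if the conclusion is to hold for all operators with these marginal asymptotics.

(b) Let the spaces be arbitrary Banach spaces, and let each $V_j$ satisfy (B). Then, for any cross norms on the domain and the target,
$$U_{S_1\otimes\dots\otimes S_d}\sim V_1*\dots*V_d .$$

Part (a) is elementary and gives the exact range of validity of the theorem of [5]. Part (b) removes the Hilbert structure.

Now let $X_j$ be infinite-dimensional centred Gaussian vectors in separable Banach spaces $E_j$. Their tensor product is
$$Z=X_1\otimes\dots\otimes X_d=\sum_{\mathbf n}\xi_{\mathbf n}\,e^1_{n_1}\otimes\dots\otimes e^d_{n_d}.$$
Here $(e^j_n)_n$ is an orthonormal basis of the Cameron–Martin space of $X_j$, and the $\xi_{\mathbf n}$ are independent standard normal variables. The law of $Z$ does not depend on the bases.

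Call $G\in\mathcal F_1$ a *profile* of $X$ if $G$ satisfies (S) and
$$\psi_X\big(x-\tfrac12\ln G(x)\big)\sim G(x).$$
By Lemma 3 below, $G$ and $\psi_X$ determine each other up to $\sim$, and under (B) we simply have $G\sim\psi_X$.

A continuous Gaussian process on a compact metric space has *polynomial entropy* if the $\delta$-covering numbers of its canonical metric are $O(\delta^{-D})$ for some $D$. Hölder continuous fields on cubes are examples.

**Theorem 2.** Assume one of the following.

* **Case (S).** Each $\psi_{X_j}$ satisfies (S), the $E_j$ are Hilbert spaces, and $E$ is their Hilbert tensor product.
* **Case (L).** Each $\psi_{X_j}$ satisfies (L). Either $E_j=L_p(T_j)$ and $E=L_p(\prod T_j)$, with $\sigma$-finite measures and $2<p<\infty$; or $E_j=C(T_j)$, $E=C(\prod T_j)$, and each $X_j$ has polynomial entropy.
* **Case (B).** Each $\psi_{X_j}$ satisfies (B), the $E_j$ are arbitrary, and $E$ is their tensor product in any cross norm.

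Then $Z$ exists in $E$, and each $X_j$ has a profile $G_j$. For any choice of these profiles, $G_1\circledast\dots\circledast G_d$ is a profile of $Z$.

In particular, suppose that $\psi_{X_j}(x)\sim x^{1+\gamma_j}\ell_j(x)$ with $\gamma_j\ge0$ and $\ell_j$ slowly varying, and put $\gamma=\sum\gamma_j$. Then in every cross norm
$$\psi_Z(x)\sim\frac{\prod_j\Gamma(\gamma_j+2)}{\Gamma(\gamma+2)}\,x^{1+\gamma}\prod_j\ell_j(x). \tag{4}$$

No spectral information is assumed, so even case (S) is wider than [5]. For example, it covers covariance eigenvalues $e^{-2k^2}$ of multiplicity $2^k$, whose counting function is not slowly varying.

**Theorem 3 (failure at the endpoints).**

(a) There is a Gaussian vector $X$ in $\ell_2$, with $\psi_X$ satisfying (L) and $\ln\psi_X(x)\sim\sqrt x$, such that the small ball functions of $X\otimes X$ in the operator norm and in the Hilbert–Schmidt norm are not equivalent.

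(b) There is a Gaussian vector $X$ in $C(T)$, with polynomial entropy, a profile $G$ and $\ln\psi_X(x)\sim x/\ln x$, such that $G\circledast G$ is not a profile of $X\otimes X$ in $C(T^2)$.

**Corollary 4.** Consider the norm of $L_p([0,1]^d)$ with $2\le p\le\infty$.

(a) For a tensor product of processes (1) with parameters $\alpha_j,\vartheta_j$,
$$\psi_Z(x)\sim\frac{(2/\pi^2)^d}{(2d+1)!\,\prod_j(\vartheta_j+1/p)}\,x^{2d+1}.$$
In particular, the lower bound in (2) is sharp.

(b) Let each factor be stationary, with spectral density $\exp(-c|\xi|^\nu)$, $\nu>0$, or $\exp(-c\ln^\nu(e+|\xi|))$, $\nu>1$. Then the asymptotics of $\psi_Z$ does not depend on $p$. For example, the field with covariance $e^{-|s-t|^2}$ satisfies
$$-\ln\mathbf P\Big(\sup_{[0,1]^d}|Z|\le\varepsilon\Big)\sim\frac{2^d}{(d+1)!}\,\frac{\ln^{d+1}(1/\varepsilon)}{(\ln\ln(1/\varepsilon))^d}.$$

The proofs attach to each factor a single Hilbert structure that is nearly optimal at all scales. At a fixed scale we maximize a determinant. This idea comes from optimal design [7], Lewis's change of density [13], and maximal-volume submatrices [4].

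## 2. Slowly growing functions

If $f$ satisfies (S), monotonicity and telescoping give
$$\ln f(x')-\ln f(x)=o(1+|x'-x|)\qquad(x,x'\to\infty). \tag{5}$$
Hence $\ln f(x)=o(x)$. Also, for each $\delta>0$, we have $f(x+s)\le2e^{\delta s}f(x)$ for all $s\ge0$ and large $x$. We use this without comment to sum geometric tails.

**Lemma 1.** Each of (S), (L), (B) implies $f(x+O(h_f(x)))\sim f(x)$, and is implied by $f(x-h_f(x))\sim f(x)$.

*Proof.* In both directions (S) holds. By (5), $h_f(x')\sim h_f(x)$ whenever $x'=x+O(h_f(x))$. So the interval between $x$ and $x'$ is crossed in boundedly many steps $z\mapsto z+h_f(z)$, or $z\mapsto z-h_f(z)$. ∎

In particular, the three conditions are invariant under $\sim$.

**Lemma 2.** Let $f_1,f_2\in\mathcal F_r$ have measures $m_1,m_2$, and let $f$ be their product in $\mathcal F_r$.

(a) Suppose that $f_j(x+b)=o(f(x))$ for all $b$ and $j=1,2$. If $\tilde f_j\in\mathcal F_r$ and $\tilde f_j\sim f_j$, then their product satisfies $\tilde f\sim f$.

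(b) The hypothesis of (a) holds if both $f_j$ satisfy (S). If both satisfy (S), (L) or (B), then $f$ satisfies the same condition.

*Proof.* We use $f(x)=\int f_1(x-z)\,dm_2(z)$ and $m_j((-\infty,x])\le f_j(x+1)$.

(a) Given $\delta>0$, choose $C,b$ such that $\tilde f_j\le(1+\delta)f_j+C\mathbf 1_{[-b,\infty)}$. Replacing one factor at a time gives
$$\tilde f(x)\le(1+\delta)^2f(x)+O\big(f_1(x+b+1)+f_2(x+b+1)\big).$$
The same argument applies with $f$ and $\tilde f$ exchanged.

(b) The first claim follows from $f(x)\ge f_1(x-A)\,m_2((-\infty,A])$ with $A$ arbitrarily large, and from the symmetric bound. Applying (a) to $f_1(\cdot+1)$ and $f_2$ shows that $f$ satisfies (S).

For (L) and (B), put $h=h_f(x)$ and write
$$f(x)-f(x-h)=\iint\big[(x-y-z)_+^r-(x-h-y-z)_+^r\big]\,dm_1(y)\,dm_2(z).$$
The integrand lies in $[0,h]$ and vanishes unless $y+z\le x$.

Call $z$ *good* if $x-z\ge x/2$ in case (L), or if $f_1(x-z)\ge f(x)^{1/3}$ in case (B). For good $z$, the argument $x-z$ tends to infinity uniformly, and $h\le3h_{f_1}(x-z)$. By Lemma 1, the pairs with good $z$ contribute
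$$\int_{\rm good}[f_1(x-z)-f_1(x-z-h)]\,dm_2(z)=o(f(x)).$$
Good $y$ are defined and treated symmetrically.

In case (L) no pair remains. In case (B), a remaining pair satisfies $f_1(y)\le f_1(x-z)<f(x)^{1/3}$, and likewise $f_2(z)<f(x)^{1/3}$. Since $m_j((-\infty,y])\le C(1+f_j(y))$, these pairs contribute $O(hf(x)^{2/3})=o(f(x))$. Lemma 1 finishes the proof. ∎

**Lemma 3.** Let $G$ be a profile of $X$. Each of (S), (L), (B) holds for $\psi_X$ if and only if it holds for $G$, and under (B) we have $\psi_X\sim G$. If $\tilde G$ is a profile of $\tilde X$, then $\psi_X\sim\psi_{\tilde X}$ if and only if $G\sim\tilde G$.

*Proof.* Write $\psi=\psi_X$ and $y(x)=x-\frac12\ln G(x)$. The function $y$ is continuous for large $x$, and (5) gives
$$y(x)\sim x,\qquad y(x')-y(x)=(1+o(1))(x'-x)+o(1).$$
Moreover $h_\psi(y(x))\sim h_G(x)$. If $G$ satisfies the condition, then
$$\psi\big(y(x)+h_\psi(y(x))\big)\le\psi\big(y(x+2h_G(x))\big)\sim G(x)\sim\psi(y(x)).$$
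If $\psi$ satisfies it, then $G(x+h_G(x))\sim\psi\big(y(x)+O(h_\psi(y(x)))\big)\sim G(x)$. Under (B) we have $x=y(x)+O(h_\psi(y(x)))$, so $\psi(x)\sim G(x)$.

Suppose $\psi_X\sim\psi_{\tilde X}$, and choose $\tilde x\to\infty$ with $\tilde y(\tilde x)=y(x)$. Then $\tilde G(\tilde x)\sim G(x)$. Hence $\tilde x-x\to0$, and $\tilde G\sim G$. Conversely, $\tilde G\sim G$ gives $\tilde y=y+o(1)$, and so $\psi_X\sim\psi_{\tilde X}$. ∎

## 3. Proof of Theorem 1

**Part (a).** In Hilbert spaces $U_{S_1\otimes S_2}=U_{S_1}*U_{S_2}$, so Lemma 2 gives sufficiency. Adjoining one singular value $e^b$ to $S_2$ preserves its asymptotics and adds $U_{S_1}(x+b)$ to the product count. This, and symmetry, prove necessity.

**Part (b).** We first show that a rapidly approximable operator is diagonal up to polynomial factors.

**Lemma 4.** Let $S:E\to F$ have infinite rank, and let $a_n=a_n(S)$ decay faster than every power of $n$. There are operators $A:\ell_2\to E$ and $B:F\to\ell_2$, each a sum of rank-one operators of total norm less than $1$, such that the numbers $s_n=a_n(BSA)$ satisfy
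$$s_n\le a_n\le16n^7s_n.$$
Moreover $S=\sum_nP_n$, where $\operatorname{rank}P_n\le1$ and $\|P_n\|\le400n^{14}a_n$.

*Proof.* Let $\Delta_n=\sup|\det(f_i(Sx_j))_{i,j\le n}|$, with $x_j$ and $f_i$ ranging over the unit balls of $E$ and $F^*$. Put $\Delta_0=1$ and $\rho_n=\Delta_n/\Delta_{n-1}$. Choose such matrices $M_n=(f_i^n(Sx_j^n))$ with $|\det M_n|\ge\Delta_n/2$. By Cramer's rule, $\|M_n^{-1}\|\le2n/\rho_n$.

Index the coordinates of $\ell_2$ by pairs $(n,j)$ with $j\le n$, and set
$$Az=\sum_{n,j}\frac{z_{nj}x_j^n}{2n^3},\qquad (By)_{ni}=\frac{f_i^n(y)}{2n^3}.$$
The total norms are at most $\pi^2/12<1$, so $s_n\le a_n$. The operator $R=BSA$ has $M_n/(4n^6)$ as a diagonal block, so $s_n\ge\rho_n/(8n^7)$.

Border $M_{n-1}$ with the row and column given by $f\in F^*$ and $x\in E$. The new determinant is at most $\Delta_n\|f\|\|x\|$ in modulus. By the Schur complement formula it equals $\det M_{n-1}\cdot f((S-S')x)$, for a fixed operator $S'$ of rank less than $n$. Therefore $a_n\le2\rho_n\le16n^7s_n$.

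Expanding the same determinant along its last column gives
$$\|Sx\|\le2\rho_n\|x\|+2\sum_{i<n}|f_i^{n-1}(Sx)|.$$
This, and the analogous expansion along the last row, yield for all $n$
$$\|Sx\|\le16n^7s_n\|x\|+4n^4\|BSx\|,\qquad\|S^*f\|\le16n^7s_n\|f\|+4n^4\|A^*S^*f\|. \tag{6}$$

Let $R=\sum s_n\langle\cdot,u_n\rangle g_n$ be the singular value decomposition. Put $y_n=SAu_n$ and $\phi_n=S^*B^*g_n$. By (6), both have norm at most $20n^7s_n$. Thus $P_n=s_n^{-1}\phi_n(\cdot)\,y_n$ obeys the stated bound.

It remains to identify $\sum P_n$. If $g$ is orthogonal to all $g_n$, then $R^*g=0$, and (6) with $n\to\infty$ gives $S^*B^*g=0$. Hence $BSx=\sum\phi_n(x)g_n$ for every $x$. Put
$$z_N=x-\sum_{n\le N}s_n^{-1}\phi_n(x)Au_n.$$
Then $\|z_N\|=O(N^8)$, while $BSz_N=\sum_{n>N}\phi_n(x)g_n$ decays faster than every power of $N$. By (6), $Sx-\sum_{n\le N}P_nx=Sz_N\to0$. ∎

Lemma 4 applies to each $S_j$, because $\ln U_{S_j}(x)=o(x)$. Put $S=\bigotimes S_j$. List the products $\prod_ja_{n_j}(S_j)$ in nonincreasing order as $\tau_1,\tau_2,\dots$, breaking ties by increasing $\sum n_j$. The multi-index in position $l$ is preceded by all coordinatewise smaller ones, so $\prod n_j\le l$.

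For any cross norms, $\bigotimes A_j$ and $\bigotimes B_j$ are contractions, being sums of rank-one operators of total norm less than $1$. Hence $a_m(S)$ is at least the $m$-th singular value of $\bigotimes B_jS_jA_j$. In the other direction, $S=\sum_{\mathbf n}\bigotimes_jP^j_{n_j}$ converges absolutely, and we may truncate this series. Together these give
$$16^{-d}m^{-7}\tau_m\le a_m(S)\le400^d\sum_{l\ge m}l^{14}\tau_l .$$

The counting function of $(\tau_l)$ is $U=U_{S_1}*\dots*U_{S_d}$. By Lemma 2 it satisfies (B) and is equivalent to $V_1*\dots*V_d$. Furthermore,
$$\sum_{l>U(x)}l^{14}\tau_l\le\sum_{k\ge0}U(x+k+1)^{15}e^{-x-k}\le CU(x)^{15}e^{-x}.$$
So for large $x$,
$$U_S(x-16\ln U(x))\le U(x)\le U_S(x+8\ln U(x)).$$
Apply this at the points $x\pm17\ln U(x)$. Lemma 1 then gives $U_S\sim U$. ∎

## 4. Comparison with a Hilbert seminorm

Let $|\cdot|\le\|\cdot\|$ be a Hilbert seminorm on $E$. Write $\psi=\psi_X$ and put
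$$L(x)=-\ln\mathbf E\exp\big(-\tfrac12e^{2x}|X|^2\big).$$
Markov's inequality gives
$$\psi(y)\ge L(x)-\tfrac12e^{2(x-y)},\qquad\text{and in particular}\quad L\le\psi+\tfrac12. \tag{7}$$

Suppose that $X=\sum\xi_ne_n$, where the $e_n$ are $|\cdot|$-orthogonal and $|e_n|=e^{-b_n}>0$. Then $L(x)=\frac12\sum\ln(1+e^{2(x-b_n)})$. Define
$$U(x)=\#\{n:b_n\le x\},\qquad F(x)=\sum_n(x-b_n)_+,\qquad X^{(x)}=\sum_n\frac{\xi_ne_n}{\sqrt{1+e^{2(x-b_n)}}}.$$
The law of $X^{(x)}$ has density $\exp(L(x)-\frac12e^{2x}|\cdot|^2)\le e^{L(x)}$ with respect to the law of $X$. Hence
$$\mathbf E\|X^{(x)}\|\le\tfrac12e^{-y}\quad\Longrightarrow\quad\psi(y)\le L(x)+\ln2. \tag{8}$$

**If either $F$ or $L$ satisfies (S), then $F\sim L$.** Indeed, $L-F=\frac12\sum\ln(1+e^{-2|x-b_n|})\ge0$. Termwise comparison bounds this by $L'(x)\le L(x+1)-L(x)$, which settles the case of $L$. If $F$ satisfies (S), then $U(x)\le F(x+1)-F(x)=o(F(x))$, and
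$$L(x)-F(x)\le\sum_n\min(1,e^{2(x-b_n)})\le\sum_{k\ge0}e^{-2k}U(x+k+1)=o(F(x)). \tag{9}$$

**Lemma 5.** Let $g$ be either $\psi$ or $F$. Suppose that $g$ satisfies one of (S), (L), (B), and that for large $x$
$$\mathbf E\|X^{(x)}\|\le e^{-x+Ch_g(x)}\sqrt{L(x)}. \tag{10}$$
Then $F$ is a profile of $X$, and both $\psi$ and $F$ satisfy that condition.

*Proof.* Put $y(x)=x-\frac12\ln L(x)$. By (8) and (7), after enlarging $C$,
$$\psi\big(y(x)-Ch_g(x)\big)\le L(x)+\ln2, \tag{11}$$
$$\psi(y(x)+s)\ge L(x+t)-\tfrac12e^{2(t-s)}L(x)\qquad(s,t\in\mathbb R). \tag{12}$$

Let $g=\psi$. By (7), $x-y(x)=O(\ln\psi(x))$, so (5) gives $h_\psi(y(x))\sim h_\psi(x)$. Thus (11) and Lemma 1 give $\psi(y(x))\lesssim L(x)$. Taking $t=1$ and $s$ large but fixed in (12) gives $L(x+1)\lesssim\psi(y(x))$. Hence $L$ satisfies (S), and $\psi(y(x))\sim L(x)\sim F(x)$.

Let $g=F$. Then $L\sim F$. Taking $s=0$ and $-t$ large but fixed in (12) gives $\psi(y(x))\gtrsim L(x)$. Applying (11) at $x+2Ch_F(x)$ gives $\psi(y(x))\lesssim L(x)$.

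In both cases $x-\frac12\ln F(x)$ eventually lies between $y(x-1)$ and $y(x+1)$. So $F$ is a profile, and Lemma 3 gives the last assertion. ∎

## 5. Proof of Theorem 2

We choose Hilbert seminorms on the $E_j$ whose Hilbert tensor product is dominated by the norm of $E$. For this product seminorm, the numbers $b_{\mathbf n}$ attached to $Z$ are $\sum_jb^j_{n_j}$. Therefore
$$F=F_1\circledast\dots\circledast F_d .$$

It then suffices to verify (10) twice.

1. For each $X_j$, with $g=\psi_{X_j}$. By Lemmas 5 and 2, each $F_j$ is then a profile, and $F$ satisfies the relevant condition.
2. For $Z$, with $g=F$. By Lemma 5, $F$ is then a profile of $Z$.

Lemmas 2 and 3 allow the $F_j$ to be replaced by any other profiles.

### Case (S)

Take $|\cdot|=\|\cdot\|$. The inequality $s/(1+s)\le\ln(1+s)$ gives
$$\mathbf E|X^{(x)}|^2\le2L(x)e^{-2x}. \tag{13}$$
This proves (10) for the factors and for $Z$.

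### Choice of the seminorm in cases (L) and (B)

Set $p=\infty$ when $E_j=C(T_j)$. In case (B), embed $E_j$ isometrically in $C(T_j)$, where $T_j$ is the dual unit ball with its weak* topology, and again set $p=\infty$.

Drop the index $j$ for now. Let $H$ be the Cameron–Martin space, and write $f(t)=\langle f,k_t\rangle_H$ for $f\in H$ (almost everywhere if $p<\infty$). The variance $\sigma^2(t)=\|k_t\|_H^2$ belongs to $L_{p/2}$. Rescaling only shifts the argument of $\psi$ by a constant, so by (S) we may assume $\|\sigma^2\|_{p/2}<1$.

If $p=\infty$, let $\mathcal M$ be the set of probability measures on $T$. If $p<\infty$, let it be the set of measures with a nonnegative density in the unit ball of $L_{p/(p-2)}$. In both cases $\mathcal M$ is closed under countable convex combinations, and
$$\|v\|_{p/2}=\sup_{\nu\in\mathcal M}\int v\,d\nu\qquad(v\ge0).$$

Each $\mu\in\mathcal M$ defines a seminorm $|f|^2=\int f^2d\mu\le\|f\|^2$. On $H$ it is represented by $C_\mu=\int k_t\otimes k_t\,d\mu(t)$, which has trace less than $1$. Put
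$$L_\mu(x)=\tfrac12\ln\det(I+e^{2x}C_\mu),\qquad v_x(t)=\langle(I+e^{2x}C_\mu)^{-1}k_t,k_t\rangle .$$
Thus $L_\mu$ is the function $L$ of this seminorm.

**Lemma 6.** There is $\mu\in\mathcal M$ such that for all integers $k\ge1$
$$\|v_k\|_{p/2}\le k(k+1)\,(2L_\mu(k)+1)\,e^{-2k}. \tag{14}$$

*Proof.* Fix $u>0$, and let $\Phi_u(\mu)=\ln\det(I+uC_\mu)\in[0,u]$. Along the segment from $\mu$ to $\nu$, the initial derivative of $\Phi_u$ is
$$u\operatorname{tr}\big[(I+uC_\mu)^{-1}(C_\nu-C_\mu)\big],$$
and the second derivative is at least $-4u^2$ throughout.

Put $\theta=\min(1,1/(4u^2))$, and choose $\mu$ with $\Phi_u(\mu)>\sup\Phi_u-\theta/2$. Then every initial derivative is at most $1$. Otherwise a step of length $\theta$ would increase $\Phi_u$ by at least $\theta-2u^2\theta^2\ge\theta/2$. Taking the supremum over $\nu$, we get
$$u\,\big\|\langle(I+uC_\mu)^{-1}k_t,k_t\rangle\big\|_{p/2}\le1+\operatorname{tr}\big[uC_\mu(I+uC_\mu)^{-1}\big]\le1+\Phi_u(\mu).$$

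Let $\mu_k$ be this measure for $u_k=e^{2k}/(k(k+1))$, and set $\mu=\sum_k\mu_k/(k(k+1))$. Then $I+e^{2k}C_\mu\ge I+u_kC_{\mu_k}$. Inversion reverses this inequality and the determinant preserves it, which gives (14). ∎

Fix this $\mu$ and write $L=L_\mu$. By (7), $L(k)=e^{o(k)}$, so the right side of (14) tends to $0$. If $C_\mu f=0$, then $f(t)^2\le\|f\|_H^2\,v_k(t)$ for all $k$, and hence $f=0$. An eigenbasis $(e_n)$ of $C_\mu$ therefore gives the representation required in Section 4. All $b_n$ are positive, and $v_x$ is the variance function of $X^{(x)}$.

Let $I_k=\{n:k-1<b_n\le k\}$. Since $1+e^2<9$, we have $\sum_{n\in I_k}e_n(t)^2\le9v_k(t)$. Thus
$$\Big\|\sum_{n\in I_k}e_n^2\Big\|_{p/2}\le Ck^2(L(k)+1)e^{-2k}. \tag{15}$$

On $E$ we use the seminorm of $L_2$ with respect to the product of the measures chosen for the $d$ factors. It is dominated by $\|\cdot\|$. In case (L) this is Hölder's inequality. In case (B) it holds because products of functionals from the dual unit balls have norm at most $1$.

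### Case (L)

For $W=X_j$ or $W=Z$, let $v_x$ be the variance function of $W^{(x)}$. We claim that
$$\|v_x\|_{p/2}\le\eta^2\le\tfrac14\quad\Longrightarrow\quad\mathbf E\|W^{(x)}\|\le C\eta\sqrt{\ln(1/\eta)}. \tag{16}$$

For $p<\infty$ this follows from $\mathbf E\|W^{(x)}\|_p^p=c_p\|v_x\|_{p/2}^{p/2}$. The vector $Z$ exists because $\prod\sigma_j^2\in L_{p/2}$.

For $p=\infty$, the canonical metric of $Z$ is at most the sum of the marginal canonical metrics. So it has polynomial covering numbers, and $Z$ is continuous by Dudley's theorem [12, Chapter 11]. The canonical metric of $W^{(x)}$ is at most that of $W$ and has diameter at most $2\eta$. Dudley's entropy bound gives (16).

For a single factor, (14) and $v_x\le v_{\lfloor x\rfloor}$ give $\|v_x\|_{p/2}\le Cx^2L(x)e^{-2x}$. By (16),
$$\mathbf E\|X^{(x)}\|\le Cx^{3/2}e^{-x}\sqrt{L(x)}, \tag{17}$$
which is (10).

Consequently $L_j\sim F_j$. Since $F_j(k)\le kU_j(k)$, estimate (15) improves to
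$$\Big\|\sum_{n\in I^j_k}(e^j_n)^2\Big\|_{p/2}\le Ck^3U_j(k)e^{-2k}. \tag{18}$$

Split the multi-indices into blocks $I^1_{k_1}\times\dots\times I^d_{k_d}$, and put $s=\sum k_j$. There are at most $s^d$ blocks for each $s$. On each of them,
$$(1+e^{2(x-b_{\mathbf n})})^{-1}\le\min(1,e^{2(s-x)}),\qquad\prod_jU_j(k_j)\le U(s)\le F(s+1). \tag{19}$$
The $L_{p/2}$ norm is multiplicative on product functions. Hence, for $Z$,
$$\|v_x\|_{p/2}\le C\sum_{s\ge1}s^{4d}F(s+1)e^{-2\max(s,x)}\le Cx^{4d+1}F(x)e^{-2x}.$$
Together with (16) and $F\le L$, this proves (10).

### Case (B)

Consider a single factor. By (15) and (7), $\|e_n\|\le Ck\,\psi(k)^{1/2}e^{-k}$ for $n\in I_k$. Also $\#I_k\le F(k+1)\le C\psi(k)$. The triangle inequality gives
$$\mathbf E\|X^{(x)}\|\le C\sum_kk\,\psi(k)^{3/2}e^{-\max(k,x)}\le Cx^2\psi(x)^{3/2}e^{-x}.$$
Since $F(x)/x\to\infty$, we have $\psi(x)\ge x$ for large $x$. So this proves (10) with $h_\psi=\ln\psi$.

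Thus (18) holds again, now with $p=\infty$. A product block has at most $F(s+1)$ elements. By the cross norm property, each of them has norm at most $Cs^{3d/2}F(s+1)^{1/2}e^{-s}$. So the series for $Z$ converges absolutely almost surely, and by (19)
$$\mathbf E\|Z^{(x)}\|\le C\sum_ss^{3d}F(s+1)^{3/2}e^{-\max(s,x)}\le Cx^{3d+1}F(x)^{3/2}e^{-x}.$$
This proves (10) with $h_F=\ln F$.

### Formula (4)

Here (B) holds, so $G_j\sim\psi_{X_j}$ and $\psi_Z\sim G:=G_1\circledast\dots\circledast G_d$. Let $m_j$ be the measure of $G_j$. By Karamata's theorem [3, Theorem 1.7.1],
$$\int e^{-sy}dm_j(y)=s\int e^{-sx}dG_j(x)\sim\Gamma(\gamma_j+2)\,s^{-\gamma_j}\ell_j(1/s)\qquad(s\downarrow0).$$
Multiplying these relations and applying the Tauberian direction of the same theorem to $G$ gives (4). ∎

## 6. Proof of Theorem 3

**(a)** Let $X=(e^{-b_n}\xi_n)\in\ell_2$ with $b_n=\ln^2n$. Subscripts $1$ and $2$ refer to $X$ and $X\otimes X$ with their Hilbert norms.

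We have $F_1\sim2\sqrt x\,e^{\sqrt x}$, which satisfies (L). By (13) and Lemmas 2 and 5, $F_1$ and $F_2$ are profiles, and $\psi_X$ has the stated properties. Moreover,
$$U_1(x/2)^2\le U_2(x)\le\#\{(i,j):ij\le e^{\sqrt{2x}}\}.$$
It follows that $\ln L_1\sim\sqrt x$ and $\ln L_2\sim\sqrt{2x}$.

The matrix $M=(X\otimes X)^{(x)}$ has independent entries, with variances $w_{ij}$ say. By (13), their total is at most $2L_2(x)e^{-2x}$. Since $b_n\ge0$, each row sum and each column sum is at most $2L_1(x)e^{-2x}$. Therefore
$$\mathbf E\|M\|_{\rm op}^4\le\mathbf E\operatorname{tr}(MM^T)^2=\sum_i\Big(\sum_jw_{ij}\Big)^2+\sum_j\Big(\sum_iw_{ij}\Big)^2+\sum_{i,j}w_{ij}^2\le12L_1(x)L_2(x)e^{-4x}.$$

Put $y(x)=x-\frac12\ln L_2(x)$. Since $(\sqrt2-1)/4>0.1$, implication (8) gives, for large $x$,
$$\psi_{\rm op}\big(y(x+0.1\sqrt x)\big)\le\psi_{\rm op}\big(y(x)+0.1\sqrt x\big)\le L_2(x)+\ln2 .$$
If $\psi_{\rm op}\sim\psi_{\rm HS}$, this forces $L_2(x+0.1\sqrt x)\sim L_2(x)$. Iterating over $O(\sqrt x)$ steps gives $\ln L_2(x)=o(\sqrt x)$, a contradiction.

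**(b)** Let $q(s)=s\ln(e+s)$ and $b_n=q(\ln n)$. On $T=\mathbb N\cup\{\infty\}$, put $X(n)=e^{-b_n}\xi_n$ and $X(\infty)=0$.

The counting function $U(x)=\lfloor\exp q^{-1}(x)\rfloor$ satisfies (S), and $\ln U(x)\sim x/\ln x$. In particular $X$ has polynomial entropy. The functions $F(x)=\sum(x-b_n)_+$ and $F_2=F\circledast F$ also satisfy (S). Since
$$-\ln\mathbf P(|\xi|\le e^{-s})=s_++O(\min(1,e^{2s})),$$
independence and (9) give, in the supremum norm,
$$\psi_X\sim F,\qquad\psi_{X\otimes X}\sim F_2 .$$

We compare $X$ with $Y=(n^{-1/2}e^{-b_n}\xi_n)\in\ell_2$. The function $G(x)=\sum(x-b_n-\frac12\ln n)_+$ satisfies (S), so it is a profile of $Y$ by (13) and Lemma 5. For $N=U(y)$ and $x=y+\frac12\ln N$,
$$G(x)=F(y)+\tfrac12\sum_{n\le N}\ln(N/n)=F(y)+O(N)\sim F(y),$$
$$\mathbf E\|Y^{(x)}\|^2\le Ne^{-2x}+N^{-1}\sum_{n>N}e^{-2b_n}\le Ce^{-2y}.$$
Now (7) and (8) yield $\psi_Y\sim F\sim\psi_X$. So $G$ is also a profile of $X$. Since $G\circledast G$ is a profile of $Y\otimes Y$, it suffices by Lemma 3 to show that $\psi_{Y\otimes Y}\not\sim F_2$.

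Let $D=\{(i,j):b_i+b_j\le y\}$. Now let $N=\#D$, which is the right derivative $F_2'(y)$. Define $s$ by $2q(s)=y$. Convexity of $q$ gives $ij\le e^{2s}$ on $D$.

Since $q''(t)\le2/t$ and $q'\to\infty$, for large $s$ we have
$$q(s+r)+q(s-r-1)\le2q(s)\qquad(|r|\le\sqrt s).$$
So $D$ contains all pairs with $|\ln i-s|\le\sqrt s$ and $j\le e^{2s-1}/i$. Hence $N\ge c\sqrt s\,e^{2s}$.

Apply (7) to $Y\otimes Y$ with $x=y+\frac12\ln N$. For large $y$ this gives
$$\psi_{Y\otimes Y}(y)\ge\sum_{D}\Big(y-b_i-b_j+\tfrac12\ln\frac N{ij}\Big)-\frac N2\ge F_2(y)+\tfrac15F_2'(y)\ln y .$$
If $\psi_{Y\otimes Y}\sim F_2$, then $(\ln F_2)'(y)=o(1/\ln y)$, so $\ln F_2(y)=o(y/\ln y)$. This contradicts $F_2(y+1)\ge N\ge e^{2s}$, because $2s\sim y/\ln y$. ∎

## 7. Proof of Corollary 4

We first record an upper bound. Let $X$ have polynomial entropy. Suppose that $G$ satisfies (L) and that $L_\mu\lesssim G$ for every probability measure $\mu$ on $T$. Then, in the supremum norm,
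$$\psi_X\big(x-\tfrac12\ln G(x)\big)\lesssim G(x). \tag{20}$$
Indeed, the proof of (17) used only polynomial entropy and $L_\mu(x)=e^{o(x)}$. So (8) gives $\psi_X(x-\frac12\ln G(x)-C\ln x)\lesssim G(x)$. Replacing $x$ by $x+2C\ln x$ yields (20).

**(a)** Fix $\alpha$. Laptev's theorem [11], as recorded in the proof of [5, Proposition 4.3], says that for $\vartheta>-1/2$ the kernel (1) in $L_2[0,1]$ has $U(x)\sim x^2/(\pi^2(\vartheta+1/2))$. Hence in $L_2[0,1]$
$$\psi_{X_\vartheta}(x)\sim L(x)\sim\frac{x^3}{3\pi^2(\vartheta+1/2)}. \tag{21}$$

Let $\vartheta>0$, and consider $X_\vartheta$ on $[0,\infty)$ with $X_\vartheta(0)=0$. On $[0,1]$ its canonical metric is $O(|s-t|^{\min(\vartheta,1)})$ by [1, proof of Theorem 4], so it has polynomial entropy. The process $X_\vartheta(e^\theta\cdot)$ has the law of $e^{\theta\vartheta}X_\vartheta$. For $u>0$ and a probability measure $\mu$ on $[0,1]$, Jensen's inequality therefore gives
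$$\mathbf Ee^{-u\int X_\vartheta^2d\mu}\ge\int_0^1\mathbf Ee^{-u\int X_\vartheta(e^\theta t)^2d\mu(t)}\,d\theta\ge\mathbf Ee^{-u\int_0^eX_\vartheta(t)^2dt/t}.$$
The last integral has the law of $e^{2\vartheta}\|X_{\vartheta-1/2}\|_2^2$. By (21), $L_\mu\lesssim x^3/(3\pi^2\vartheta)$. So (20) gives
$$\psi_{X_\vartheta}(x)\lesssim\frac{x^3}{3\pi^2\vartheta}\quad\text{in the supremum norm.} \tag{22}$$

Realize $X_{\vartheta+r}$ as $t^rX_\vartheta$. For small $\delta>0$, Hölder's inequality gives
$$c_\delta\|X_{\vartheta+1/p-1/2+\delta}\|_2\le\|X_\vartheta\|_p\le C_\delta\|X_{\vartheta+1/p-\delta}\|_\infty .$$
Apply (21) and (22), and let $\delta\to0$. This shows that $\psi_{X_\vartheta}\sim x^3/(3\pi^2(\vartheta+1/p))$ in $L_p$. Formula (4) completes the proof.

**(b)** Let $U_R$ be the function $U$ of a factor $X$ in $L_2[0,R]$. Widom's results [18], as recorded in the proof of [5, Proposition 4.2], give after rescaling $U_R\sim\kappa(R)V$. Here $\kappa$ is positive and continuous. For the density $\exp(-c|\xi|^\nu)$, we have $V=x^{1/\nu}$ if $\nu\le1$, and $V=x/\ln x$ with $\kappa\equiv\nu/(\nu-1)$ if $\nu>1$. For the logarithmic family, $V=\exp((2x/c)^{1/\nu})$.

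Each $V$ satisfies (L). Hence so does $F(x)=\int_{-\infty}^xU_1$, which is a profile of $X$ in $L_2[0,1]$.

Let $\mu$ be a probability measure on $[0,1]$, and let $\bar\mu$ be the average of its translates by $\theta\in[0,\eta]$. Stationarity and Jensen's inequality give $L_\mu\le L_{\bar\mu}$. The measure $\bar\mu$ is supported on $[0,1+\eta]$ and has density at most $1/\eta$. Therefore
$$L_\mu\lesssim\frac{\kappa(1+\eta)}{\kappa(1)}\,F .$$
Letting $\eta\to0$ gives $L_\mu\lesssim F$.

The covariance is smooth, so $X$ has polynomial entropy. By (20) and $\|\cdot\|_2\le\|\cdot\|_\infty$, the function $F$ is also a profile of $X$ in $C[0,1]$.

By Theorem 2, $Z$ has the same profile in $L_2$ and in the supremum norm. The $L_p$ norms lie between these two, so the asymptotics is the same for all $p$. Finally, for $\nu=2$ we have $F\sim x^2/\ln x$, and (4) gives the displayed formula. ∎
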